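\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Bessel convolutions of type $A_4$ and perturbations of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}
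\subjclass{33C67, 33C52, 43A62, 60B20}
\keywords{Bessel functions, Jack polynomials, product formulas, Lorentz cones, hypergroups}

\begin{abstract}
The Bessel functions of type $A_{N-1}$ are conjectured to satisfy a positive product formula for every multiplicity $k\geq0$. We prove this for $A_4$ and all real $k\geq 5/2$, and obtain a continuous series of commutative hypergroups on the Weyl chamber. For arbitrary $N$ we prove the formula when one argument has at least $N-3$ equal coordinates, provided that $2k$ is a positive integer or $2k\geq N-2$. Both results also hold for Jack polynomials and Heckman--Opdam hypergeometric functions. The convolutions are products of explicit Markov operators acting on configurations of null vectors in a Lorentz cone.
\end{abstract}

\maketitle

\section{Introduction}

Consider two independent Hermitian $2\times2$ matrices over $\F=\R,\C$ or $\HH$, with eigenvalues $\pm r$ and $\pm s$ and uniformly distributed eigenvectors. Their sum has the eigenvalues
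\[ \pm\sqrt{r^2+s^2+2rs\cos\theta}, \]
where $\theta\in[0,\pi]$ has a density proportional to $\sin^{d-1}\theta$, and $d=\dim_\R\F$. This description makes sense for all real $d>0$ and gives Kingman's convolution \cite{Ki}.

For $N\times N$ matrices the analogous extension is a well-known problem. Put $d=2k$, let $J_k$ be the Dunkl-type Bessel function of the root system $A_{N-1}$ with multiplicity $k$, and let
\[ C=\{x\in\R^N: x_1\geq\ldots\geq x_N\}. \]
One asks for compactly supported probability measures $\delta_x*\delta_y$ on $C$ such that
\begin{equation}\label{prodJ}
J_k(x,\lambda)J_k(y,\lambda)=\int_C J_k(z,\lambda)\,d(\delta_x*\delta_y)(z)\qquad\forall\,\lambda\in\C^N.
\end{equation}
The multiplicative version concerns the Heckman--Opdam hypergeometric functions:
\begin{equation}\label{prodF}
F_\lambda(x)F_\lambda(y)=\int_C F_\lambda(z)\,d(\delta_x\circ\delta_y)(z)\qquad\forall\,\lambda\in\C^N.
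\end{equation}
For $d=1,2,4$ these measures are the spectral laws of sums and products of random matrices.

The existence of \eqref{prodJ} and of an associated hypergroup is the type $A$ case of a conjecture stated by R\"osler \cite{R2}; see also \cite{R1} and \cite[Remark 3.23]{RV}. In random matrix theory, with $\beta=d$, it is the positivity conjecture for $\beta$-addition and $\beta$-multiplication \cite[Section 2]{GM}, \cite{KX}. It is closely related to Stanley's Conjecture 8.3 in \cite{St}.

R\"osler \cite{R2} obtained three continuous series of such convolutions in type $B$ by analytic continuation from infinitely many group cases. In type $A$ there are only finitely many group cases, so this method is not available. If all but one of the coordinates of $y$ coincide, positivity for all $k$ follows from the Dixon--Anderson integral; see \cite{OO}, \cite{FR}. The compact case of type $A_2$ was treated for a half-line of multiplicities by Bakry and Zribi \cite{BZ}, and the value $k=1$ for all reflection groups in \cite{BBO}. Our results are as follows.

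\begin{theorem}\label{main1}
Let $N=5$ and $k\geq5/2$. Then for all $x,y\in C$ there are compactly supported probability measures satisfying \eqref{prodJ} and \eqref{prodF}. For $k>5/2$, $(C,*)$ is a commutative hypergroup with neutral element $0$ and involution $\overline x=(-x_5,\ldots,-x_1)$.
\end{theorem}

\begin{theorem}\label{main2}
Let $N\geq4$, and suppose that $d=2k$ belongs to
\[ \mathcal D_N:=\{1,2,3,\ldots\}\cup[N-2,\infty). \]
If $y\in C$ has at least $N-3$ equal coordinates, then for every $x\in C$ there are compactly supported probability measures satisfying \eqref{prodJ} and \eqref{prodF}.
\end{theorem}

Thus perturbations of rank three are well defined in every dimension for every integer $\beta$, whether or not a division algebra of dimension $\beta$ exists. We do not prove the full conjecture. In particular, generic $y$ with $N\geq6$ is not covered.

Let us describe the method. We construct a Markov operator which commutes with the Laplace--Beltrami operator of the Jack polynomials and maps the unit element to $y$. This strategy is that of Carlen, Geronimo and Loss \cite{CGL}, and it is also used in \cite{BZ}. In the group cases, one can apply the eigenvalues of $y$ one after the other along random orthogonal directions. The difficulty for general $d$ is to remember the directions already used. (Compare the heuristic ``ghosts'' of Edelman \cite{E}.)

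Two directions can be remembered, because Hermitian $2\times2$ matrices exist for every integer $d$ in the form of Lorentz space. Up to phases, a plane in ``$\F^N$'' is a family of $N$ null vectors with sum $I$. We show that there is a random \emph{line} orthogonal to such a plane for every $N$, and a random \emph{plane} orthogonal to it for $N=5$. The second construction is governed by an explicit polynomial. The differential equation required of it has degree four in the Gram matrix of the null vectors. It holds on the configurations coming from $\C^5$, and since these fill an irreducible quintic, it holds identically.

Section 2 collects background material. In Section 3 we construct the Markov operators, and in Section 4 we derive the product formulas and the hypergroup structure.

\section{Preliminaries}

Throughout, $N\geq4$, $d=2k>0$ and $\one=(1,\ldots,1)$.

\subsection{Jack polynomials and Bessel functions}

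On symmetric polynomials in $N$ variables consider
\[ \mathcal L=\sum_i(x_i\partial_i)^2+k\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(x_i\partial_i-x_j\partial_j). \]
The Jack polynomials $P_\mu$ of index $1/k$ are unitriangular in the monomial symmetric polynomials $m_\mu$ with respect to dominance order. They are eigenfunctions of $\mathcal L$, and distinct comparable partitions have distinct eigenvalues \cite{St}.

The functions $F_\lambda(x)$ and $J_k(x,\lambda)$ are symmetric in $x\in\R^N$ and entire in $\lambda\in\C^N$. With $\rho=\frac k2(N-1,N-3,\ldots,1-N)$ one has
\begin{gather}
F_{\mu+\rho}(x)=P_\mu(e^x)/P_\mu(\one),\qquad
|F_\lambda(x)|\leq\sqrt{N!}\,\max_{w\in S_N}e^{\mathrm{Re}(w\lambda\cdot x)},\label{HO}\\
F_{\lambda/\epsilon}(\epsilon x)\to J_k(x,\lambda)\quad\text{locally uniformly as }\epsilon\to0,\label{contraction}
\end{gather}
see \cite{HS}, \cite{O} and \cite{dJ}. For real $x,y$ we also need
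\begin{equation}\label{gauss}
\int J_k(x,i\lambda)J_k(y,i\lambda)\,d\gamma(\lambda)=e^{-(|x|^2+|y|^2)/2}J_k(x,-y)\leq\max_{w\in S_N}e^{-|x+wy|^2/2},
\end{equation}
where $\gamma$ is the probability measure proportional to $e^{-|\lambda|^2/2}\prod_{i<j}|\lambda_i-\lambda_j|^{2k}d\lambda$; see \cite{RV}.

\subsection{Lorentz cones and Riesz measures}\label{cones}

Let $\V^m$ be the Euclidean Jordan algebra of matrices
\[ M=\begin{pmatrix}\alpha&\omega\\ \omega&\delta\end{pmatrix},\qquad\alpha,\delta\in\R,\ \omega\in\R^m,\qquad\det M=\alpha\delta-|\omega|^2. \]
It carries the scalar product $(M|M')=\alpha\alpha'+\delta\delta'+2\,\omega\cdot\omega'$ and the Lorentz form
\[ \langle M,M'\rangle=\det(M+M')-\det M-\det M'. \]
We have $\V^m\subset\V^{m+1}$, and $H_2(\F)=\V^{\dim\F}$, where $H_n(\F)$ is the space of Hermitian matrices. By a \emph{null vector} we mean a positive semidefinite element of determinant zero. The null vectors are the matrices
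\begin{equation}\label{null}
\begin{pmatrix}u^2&uw\\uw&|w|^2\end{pmatrix},\qquad u\in\R,\ w\in\R^m.
\end{equation}
Those of trace one are the primitive idempotents. They form a sphere $S^m$.

For $k\geq m/2$ there is a positive Riesz measure $R_k$ on the closed cone with
\[ \int e^{-(M|S)}\,dR_k(S)=(\det M)^{-k},\qquad M>0. \]
If $k>m/2$, it has a positive density on the open cone. If $k=m/2$, it is the Lorentz invariant measure on the null vectors, a multiple of the image of $u^{m-1}du\,dw$ $(u>0)$ under \eqref{null}. For these facts see \cite[Chapter VII]{FK}. Over $\HH$, the symbols $\det$ and $\adj$ denote the determinant and adjugate of the Jordan algebra, and $\tr$ is the real part of the trace.

A function on $(0,\infty)^n$ is \emph{completely monotone} if it is the Laplace transform of a positive measure on $[0,\infty)^n$. This property is preserved by convergent mixtures and by finite pointwise limits. Let $h$ be a homogeneous polynomial of degree $r>0$, positive on $(0,\infty)^n$, with $h(\one)=1$. If $h^{-k}$ is completely monotone, its representing measure is homogeneous. In polar coordinates it therefore equals $\Gamma(rk)^{-1}t^{rk-1}dt\otimes\nu_h$, where $\nu_h$ is a probability measure on the unit simplex. For a homogeneous polynomial $P$ of degree $s$,
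\begin{equation}\label{moments}
\int P\,d\nu_h=\frac1{(rk)_s}\bigl(P(-\partial)h^{-k}\bigr)(\one).
\end{equation}
In particular, these moments are rational in $k$.

\section{Markov operators on configurations of null vectors}

In this section $d\in\mathcal D_N$.

\subsection{Configurations and splitting operators}

A \emph{configuration} in $\V^m$ is a family of null vectors $\ell_1,\ldots,\ell_N$ with sum $I$. We put $\ell_0=E_{22}$ and
\[ q_{ab}=\langle\ell_a,\ell_b\rangle\quad(0\leq a,b\leq N),\qquad\xi_i=q_{0i},\qquad q=(q_{ij})_{1\leq i<j\leq N}. \]
Then $q_{aa}=0$, $\sum_i\xi_i=\sum_{i<j}q_{ij}=1$ and $\sum_{j\geq1}q_{ij}=\tr\ell_i$. Write $\ell_i$ in the form \eqref{null} with $u_i,w_i$, and let $G=(w_i\cdot w_j)$. Then
\begin{equation}\label{uG}
|u|=1,\quad Gu=0,\quad\tr G=1,\qquad\xi_i=u_i^2,\quad q_{ij}=u_i^2G_{jj}+u_j^2G_{ii}-2u_iu_jG_{ij}.
\end{equation}

Let $\Y^m$ and $\Q^m$ be the compact sets of all $(\xi,q)$ and all $q$ which arise from $\V^m$. They do not depend on $m$ once $m\geq N-1$ and $m\geq N-2$, respectively. Indeed, $G$ has rank at most $N-1$, and the span of the $\ell_i$ has dimension at most $N$ and contains $I$. We put
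\[ \Y=\Y^{\lceil d\rceil},\qquad\Q=\Q^{\lceil d\rceil}. \]

For $1\leq i<j\leq N$ we define the \emph{splitting operator}
\begin{equation}\label{Omega}
\Omega_{ij}=\frac12\sum_{a,b}\bigl(q_{ia}q_{jb}+q_{ja}q_{ib}-q_{ij}q_{ab}\bigr)\nabla_a\nabla_b+k\sum_a(q_{ja}-q_{ia})\nabla_a.
\end{equation}
Here $a,b$ run over $\{0,\ldots,N\}\setminus\{i,j\}$, and $\nabla_a=\partial/\partial q_{ia}-\partial/\partial q_{ja}$. This operator is affine in $k$, and its second order part is independent of $k$. It preserves the degrees in $\xi$ and in $q$, and it commutes with multiplication by functions of $\sum\xi_i$ and $\sum_{1\leq i<j}q_{ij}$. On functions of $\xi$ alone it is
\begin{equation}\label{Omega1}
\xi_i\xi_j(\partial_i-\partial_j)^2+k(\xi_j-\xi_i)(\partial_i-\partial_j).
\end{equation}

\begin{lemma}\label{sphere}
Let $d$ be an integer, and let $\ell_0,\ldots,\ell_N\in\V^d$ be null vectors with $q_{ij}\neq0$.
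\begin{enumerate}
\item The pairs of null vectors with sum $\ell_i+\ell_j$ form a sphere $S^d$. On functions of the $q_{ab}$, its Laplace--Beltrami operator is $\Omega_{ij}$.
\item Let $d=\dim\F$ and $\ell_l=v_l^*v_l$ for $l\geq1$, where $v_l$ are the rows of $V\in M_{N,2}(\F)$. Let $X_\varepsilon$ be the vector field $\dot v_i=\varepsilon v_j$, $\dot v_j=-\overline\varepsilon v_i$. Then $\Omega_{ij}=\frac14\sum_\varepsilon X_\varepsilon^2$ on functions of the $q_{ab}$, where $\varepsilon$ runs over an orthonormal basis of $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After a Lorentz transformation and a scaling, $\ell_i=E_{11}$ and $\ell_j=E_{22}$. The pairs are $\frac12(I\pm\nu)$ with $\tr\nu=0$, $\nu^2=I$. Along this sphere, $q_{ij}$ and the sums $q_{ia}+q_{ja}$ are constant. The Laplacian of $\nu$ is $-d\nu$, so that of $q_{ia}$ is $k(q_{ja}-q_{ia})$. The gradient of $q_{ia}$ is $-\omega_a$, where $\omega_a$ is the off-diagonal entry of $\ell_a$. Finally, $2\,\omega_a\cdot\omega_b=q_{ia}q_{jb}+q_{ja}q_{ib}-q_{ij}q_{ab}$.

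(2) By the right action of $GL_2(\F)$ we may assume $v_i=(1,0)$ and $v_j=(0,1)$. The $X_\varepsilon$ then move $\nu$ with speed $2$ along $d$ orthogonal great circles.
\end{proof}

We now add a spectrum $x\in(0,\infty)^N$. A \emph{state} is a triple $(x,\xi,q)$ with $(\xi,q)\in\Y$. Let $\A$ be the algebra of functions generated by
\[ p_r=\sum_ix_i^r,\qquad e_r=\sum_i\xi_ix_i^r,\qquad f_{rs}=\sum_{i\neq j}q_{ij}x_i^rx_j^s\qquad(r,s\geq0), \]
where $1\leq i,j\leq N$. Let $\A_0$ be generated by the $p_r$, $\A_1$ by the $p_r,e_r$, and $\A_2$ by the $p_r,f_{rs}$. The states for these subalgebras are $x$, $(x,\xi)$ and $(x,q)$. One should think of a matrix alone, with a marked line, or with a marked plane. On functions of the states we consider
\[ \mathbf L=\mathcal L+2\sum_{i<j}\frac{x_ix_j}{(x_i-x_j)^2}\,\Omega_{ij}. \]

A linear map $T$ between two of these algebras will be called \emph{admissible} if it has the following two properties.
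\begin{enumerate}
\item[(a)] For each state there is a compactly supported probability measure on states such that $TF$ at the given state is the integral of $F$, for all $F$.
\item[(b)] If $F,F'$ belong to the domain of $T$ and $\mathbf LF=F'$, then $\mathbf L(TF)=TF'$.
\end{enumerate}
If $T$ acts only on the variables $\xi,q$, then (b) holds as soon as $T$ commutes with all $\Omega_{ij}$.

\subsection{Dilations}

A state can be described by a triple $(A,u,G)$ modulo $O_N$, where $A$ is real positive definite with spectrum $x$, and \eqref{uG} is read in an eigenbasis of $A$. For $t>0$ let
\[ (S_tF)(A,u,G)=F(hAh,u,G),\qquad h=I+(\sqrt t-1)uu^T. \]
By the minimax principle, this multiplies each ordered eigenvalue by a factor between $\min(1,t)$ and $\max(1,t)$.

\begin{proposition}\label{dilation}
$S_t$ is an admissible operator on $\A$ and on $\A_1$.
\end{proposition}

\begin{proof}
We have $p_r=\tr A^r$, $e_r=u^TA^ru$ and
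\[ f_{rs}=e_r\tr(A^sG)+e_s\tr(A^rG)-2u^TA^rGA^su,\qquad f_{r0}=e_r+\tr(A^rG). \]
Thus $\tr(A^rG)$ and $u^TA^rGA^su$ lie in $\A$ and have degree at most one in $q$. Substituting $hAh$ for $A$, we see that $S_t$ preserves $\A$ and $\A_1$, and that it maps each generator to an element of degree at most one in $q$. Property (a) is clear, as the rank of $G$ does not change.

For (b), fix $(A,u)$ such that $A$ and $hAh$ have simple spectrum. Let $G$ run over all positive semidefinite matrices with $Gu=0$ and $\tr G=1$, and put
\[ (\Delta_kF)(G)=(\mathbf LS_tF)(A,u,G)-(\mathbf LF)(hAh,u,G). \]
This is affine in $k$. We claim that it vanishes if $d\in\{1,2\}$ and $G$ has rank at most $d$.

Indeed, let $\F=\R$ or $\C$ accordingly. Write $G=\mathrm{Re}(ww^*)$ with $w\in\F^N$, and let $V=(u,w)$. A positive definite matrix $U\diag(x)U^*$ over $\F$ defines a state by means of the rows of $U^*V$. In polar coordinates, the Laplace--Beltrami operator of the invariant metric $\tr(A^{-1}dA)^2$ is
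\[ \mathcal L+\frac12\sum_{i<j}\frac{x_ix_j}{(x_i-x_j)^2}\sum_\varepsilon X_\varepsilon^2. \]
By Lemma \ref{sphere}(2), it acts as $\mathbf L$ on functions of the state. Any such matrix and $u$ can be made real by a common unitary transformation, so $S_t$ is induced by the isometry $A\mapsto hAh$. This proves the claim.

If $F$ is a generator, $\Delta_kF$ is affine in $G$. On matrices of rank one it vanishes for two values of $k$, hence for all $k$. Therefore $\Delta_kF=0$. If $F,F'$ are generators, the Leibniz rule now shows that $\Delta_k(FF')$ involves only the second order part of $\mathbf L$, and so is independent of $k$. It is of degree at most two in $G$ and vanishes on matrices of rank at most two. After homogenization with $\tr G$, polarization gives $\Delta_k(FF')=0$. A second order operator without constant term is determined by its values on generators and their pairwise products. Hence $\Delta_k=0$ on $\A$.
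\end{proof}

\subsection{Random planes and random lines in a plane}

We introduce three operators which do not change $x$.

\smallskip\noindent
1. The \emph{exchange} $\sigma:\A\to\A$ interchanges the two diagonal entries of all $\ell_i$, $i\geq1$. It fixes $q$ and replaces $\xi_i$ by $\sum_{j\geq1}q_{ij}-\xi_i$.

\smallskip\noindent
2. The operator $\mathsf H:\A_2\to\A_0$ averages over a \emph{random plane}. Let $\xi$ be Dirichlet distributed with parameters $(k,\ldots,k)$, and let $u_i=\sqrt{\xi_i}$. Let $G$ be a real Wishart matrix with $d$ degrees of freedom and covariance $I-uu^T$, divided by its trace. Then define $q$ by \eqref{uG}. The covariance has rank $N-1$, so by Gindikin's theorem \cite[Chapter VII]{FK} this Wishart law exists for $d\in\mathcal D_N$.

\smallskip\noindent
3. The operator $\mathsf I:\A\to\A_2$ averages over a \emph{random line in the plane} $q$. It fixes $q$ and integrates $\xi$ with respect to $\nu_h$, where
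\[ h(D)=\sum_{i<j}q_{ij}D_iD_j=\det\Bigl(\sum_iD_i\ell_i\Bigr). \]
For integer $d$ we represent $q$ in $\V^d$, and for $d>N-2$ we may represent it in $\V^{N-2}$. In both cases the Riesz measure shows that $\nu_h$ exists and is the law of $\xi_i=(\ell_i|n)$ for a random $n\geq0$ with trace one. In the first case $n$ is a uniformly distributed primitive idempotent. In the second, $n$ is the projection of a primitive idempotent of $\V^{N-1}$. Rotating this idempotent to $E_{11}$, we find $(\xi,q)\in\Y$.

\begin{lemma}\label{elementary}
The operators $\sigma$, $\mathsf H$ and $\mathsf I$ are admissible.
\end{lemma}

\begin{proof}
We have $\sigma e_r=f_{r0}-e_r$, and the law used in $\mathsf H$ is invariant under permutations. If $D_i=\phi(x_i)$ with a polynomial $\phi$, then $h(D)\in\A_2$. Together with \eqref{moments}, this shows that the ranges are as stated. It remains to prove
\begin{equation}\label{three}
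\Omega_{ij}\sigma=\sigma\Omega_{ij},\qquad\Omega_{ij}\mathsf I=\mathsf I\,\Omega_{ij},\qquad\mathsf H\,\Omega_{ij}=0.
\end{equation}

On a fixed polynomial in $(\xi,q)$, each side is rational in $k$. For $\mathsf I$ this follows from \eqref{moments}. For $\mathsf H$, integration over $G$ gives a polynomial in $u$ with coefficients rational in $k$. It is even in each $u_i$, because \eqref{uG} is invariant under changes of sign of the basis vectors. So only Dirichlet moments remain. It therefore suffices to prove \eqref{three} for large integers $d$.

The first two identities then follow from Lemma \ref{sphere}(1), applied with $\ell_0=E_{11}$ and, for each fixed $n$, with $\ell_0=I-n$. For the third, take independent null vectors $\ell_i$ with law $e^{-\tr\ell}dR_k(\ell)$. In the coordinates \eqref{null}, the $u_i^2$ are gamma variables and the $w_i$ are Gaussian. The numbers $q_{ij}=|u_iw_j-u_jw_i|^2$ depend only on $u$ and on the component of $w$ orthogonal to $u$. Hence $q/\sum_{i<j}q_{ij}$ has the law used in $\mathsf H$. Given $\ell_i+\ell_j$ and the other vectors, the pair $(\ell_i,\ell_j)$ is uniform on its sphere, by the Lorentz invariance of $R_k$. The integral of a spherical Laplacian vanishes.
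\end{proof}

The two remaining operators are defined by polynomials $h(q;D)$, which are homogeneous in $D$. Here $D$ is dual to the new variable $\eta$, which is either $\xi$ or a second copy $q'$ of $q$. Let $\widehat\Omega_{ij}$ be the differential operator in $D$ determined by
\[ \widehat\Omega_{ij}\,e^{-D\cdot\eta}=\Omega^\eta_{ij}\,e^{-D\cdot\eta}. \]
It has order two and no constant term. Like $\Omega_{ij}$, it is affine in $k$, with second order part independent of $k$.

\begin{lemma}\label{criterion}
If $\Omega_{ij}^qh^{-k}=\widehat\Omega_{ij}h^{-k}$, then $P\mapsto\int P\,d\nu_{h(q;\cdot)}$ commutes with $\Omega_{ij}$.
\end{lemma}

\begin{proof}
We have $\Omega_{ij}(Pe^{-\one\cdot\eta})=(\Omega_{ij}P)e^{-\one\cdot\eta}$. Hence $P(-\partial)\widehat\Omega_{ij}$ and $(\Omega_{ij}P)(-\partial)$ agree at $D=\one$. Apply both to $h^{-k}$ and use \eqref{moments}, recalling that $\Omega_{ij}$ preserves degrees.
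\end{proof}

\subsection{A random line orthogonal to a plane}

For $q\in\Q$ put
\[ g(q;D)=\sum_{i<j}q_{ij}\prod_{l\neq i,j}D_l=D_1\cdots D_N\,\det\Bigl(\sum_i\ell_i/D_i\Bigr). \]
In the group cases, this is the determinant of the compression of $\diag(D)$ to the orthogonal complement of the plane.

\begin{proposition}\label{line}
For $d\in\mathcal D_N$ and $q\in\Q$, the function $g(q;\cdot)^{-k}$ is completely monotone. Integration of $\xi$ with respect to $\nu_{g(q;\cdot)}$ defines an admissible operator $\mathsf O:\A_1\to\A_2$.
\end{proposition}

\begin{proof}
\emph{Step 1: positivity.} Let $m=\lfloor d\rfloor\geq1$, so that $q\in\Q^m$. Let $M>0$ and null vectors $\tau,\ell_1,\ldots,\ell_n$ be given in $\V^m$. If $d\neq m$, assume that at most $m+2$ of these null vectors are nonzero. We show by induction on $n$ that
\begin{equation}\label{Phi}
(D_1\cdots D_n)^{-k}(\det M_D)^{-k}e^{-(M_D^{-1}|\tau)},\qquad M_D=M+\sum_{i=1}^n\ell_i/D_i,
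\end{equation}
is completely monotone. The assertion follows with $\tau=0$, $M=\epsilon I$ and $\epsilon\to0$. Note that \eqref{Phi} is Lorentz invariant, since $(M^{-1}|\tau)=\langle M,\tau\rangle/\det M$.

The cases $n=0$ and $\ell_1=0$ are trivial. Otherwise, after a rotation and a rescaling of $D_1$, we have $\ell_1=E_{11}$ and $\tau=\tau_0$, where
\[ \tau_w=\begin{pmatrix}|a+w|^2&s(a+w)\\s(a+w)&s^2\end{pmatrix} \]
with some $a\in\R^m$ and $s\geq0$. Let $M'=M+\sum_{i\geq2}\ell_i/D_i$, and denote the entries of $M'^{-1}$ by $\alpha,\omega,\delta$. Then
\[ D_1\det M_D=(D_1+\alpha)\det M',\qquad(M_D^{-1}|\tau)=(M'^{-1}|\tau)-\frac{|\alpha a+s\omega|^2}{D_1+\alpha}. \]
A Gaussian integration therefore gives
\begin{equation}\label{step}
D_1^{-k}(\det M_D)^{-k}e^{-(M_D^{-1}|\tau)}=\int e^{-D_1|w|^2}(\det M')^{-k}e^{-(M'^{-1}|\tau_w)}\,d\kappa(w).
\end{equation}
For $d=m$, $\kappa$ is $\pi^{-m/2}$ times Lebesgue measure on $\R^m$. For $d>m$ we take $w=(w',\sqrt r)\in\R^{m+1}$ and
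\[ d\kappa=\pi^{-m/2}\,\Gamma(k-m/2)^{-1}r^{k-m/2-1}\,dw'dr. \]
In this case at most $m+1$ of $\tau_w,\ell_2,\ldots,\ell_n$ are nonzero. Together with $M$ they span a Lorentzian subspace of dimension at most $m+2$, which can be moved into $\V^m$. So the induction hypothesis applies under the integral \eqref{step}.

\emph{Step 2: the range.} Let $D_i=1-\phi(x_i)$, and expand $g=\prod D_l\cdot\sum_{i<j}q_{ij}/(D_iD_j)$ in the coefficients of the polynomial $\phi$. All terms lie in $\A_2$. By \eqref{moments}, $\mathsf O\A_1\subset\A_2$.

\emph{Step 3: commutation.} Put $M=\sum_{l\neq i,j}\ell_l/D_l$ and $\theta=D_i-D_j$. After dropping the factor $\prod_{l\neq i,j}D_l$, we have
\[ g=\alpha D_iD_j+\beta D_i+\gamma D_j+\delta, \]
where $\alpha=\det M$, $\beta=\langle\ell_j,M\rangle$, $\gamma=\langle\ell_i,M\rangle$ and $\delta=q_{ij}$. By \eqref{Omega} and \eqref{Omega1}, the two operators to be compared are
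\[ \Omega^q_{ij}=(\beta\gamma-\alpha\delta)(\partial_\beta-\partial_\gamma)^2+k(\gamma-\beta)(\partial_\beta-\partial_\gamma),\qquad
\widehat\Omega_{ij}=\theta^2\partial_i\partial_j-k\theta(\partial_i-\partial_j). \]
We have $\partial_ig\,\partial_jg=\alpha g+\beta\gamma-\alpha\delta$ and $\partial_ig-\partial_jg=\beta-\gamma-\alpha\theta$. It follows that both operators map $g^{-k}$ to
\[ k\,g^{-k-2}\bigl((k+1)\theta^2(\beta\gamma-\alpha\delta)+k\theta(\beta-\gamma)g\bigr). \]
Lemma \ref{criterion} finishes the proof.
\end{proof}

\begin{remark}
The step $\tau\mapsto\tau_w$ is the analogue, on the boundary of a Lorentz cone, of the convolution of \cite{R2} with index $d/2$. For the associated Fourier transform see \cite{KM}. For $N=4$, $g$ is a quadratic form, and Step 1 is contained in the results of Scott and Sokal \cite{SS}.
\end{remark}

\subsection{A random plane orthogonal to a plane}

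In this subsection $N=5$ and $k\geq5/2$. For distinct $a,b,c$ let $T_{abc}=q_{ij}$, where $\{i,j\}$ is the complement of $\{a,b,c\}$. If two indices coincide, let $T_{abc}=0$.

Among any three edges of the complete graph on five vertices, two have a common vertex. So the triple can be written as $\{ab,ac,ij\}$. With variables $D_{ij}$ attached to the ten edges, define
\begin{equation}\label{E}
\E(q;D)=\sum_{\{ab,ac,ij\}}T_{abc}\,T_{aij}\,D_{ab}D_{ac}D_{ij}.
\end{equation}
Each set of three distinct edges occurs once in this sum. Its coefficient does not depend on the way it is written, as one checks for a triangle, a path and a star. The polynomial $\E$ is cubic in $D$ and only \emph{quadratic} in $q$.

Let $\F=\C$ or $\HH$, let $V\in M_{5,2}(\F)$ satisfy $V^*V=I$, and let $q=q(V)$ be defined by its rows. Then $q$ depends only on the plane spanned by $V$, which we denote by the same letter. Let $\Theta=I-VV^*$. On the three-dimensional space $V^\perp$ consider the operators
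\[ \phi_i=\Theta E_{ii}\Theta,\qquad\chi_{ij}=\adj(\phi_i+\phi_j). \]
They are positive semidefinite of rank at most one, and
\begin{equation}\label{adj}
\adj\Bigl(\sum_it_i\phi_i\Bigr)=\sum_{i<j}t_it_j\chi_{ij},\qquad\text{in particular}\quad\sum_{i<j}\chi_{ij}=I.
\end{equation}

\begin{lemma}\label{det}
$\E(q(V);D)=\det\bigl(\sum_{i<j}D_{ij}\chi_{ij}\bigr)$.
\end{lemma}

\begin{proof}
The number $q_{ij}$ is a principal minor of $VV^*$. It equals the complementary principal minor of $\Theta$, so $T_{abc}=\det(\phi_a+\phi_b+\phi_c)$. Since the $\chi_{ij}$ have rank at most one, the determinant in the lemma is affine in each variable. The coefficient of $D_{ab}D_{ac}D_{ij}$ is
\[ \det(\chi_{ab}+\chi_{ac}+\chi_{ij})=T_{abc}\,(\phi_a|\chi_{ij})=T_{abc}T_{aij}. \]
The first equality holds for arbitrary positive operators $\phi_l$ of rank at most one. Indeed, both sides are multiplied by $\det(BB^*)^2$ under $\phi_l\mapsto B\phi_lB^*$. By continuity we may thus assume that $\phi_a,\phi_b,\phi_c$ are $E_{11},E_{22},E_{33}$. Then both sides equal the $(1,1)$ entry of $\chi_{ij}$.
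\end{proof}

\begin{lemma}\label{quintic}
For every $k$ one has $\Omega^q_{ij}\E^{-k}=\widehat\Omega_{ij}\E^{-k}$, identically in $q$ and $D$.
\end{lemma}

\begin{proof}
The difference of the two sides has the form
\[ k\,\E^{-k-2}(R'+kR''), \]
where $R',R''$ are polynomials which are independent of $k$ and homogeneous of degree four in $q$.

Let first $d=\dim\F$, with $\F=\C$ or $\HH$. For $0\neq n\in V^\perp$ let $V'$ be the orthogonal complement of $n$ in $V^\perp$. Then $n^*\chi_{ij}n=|n|^2q_{ij}(V')$. By Lemma \ref{det},
\[ \E(q(V);D)^{-k}=\pi^{-3k}\int_{V^\perp}\exp\bigl(-|n|^2\,D\cdot q(V')\bigr)\,dn. \]
The correspondence between $V$ and $V'$ is equivariant under the unitary group of $\F^5$. We apply $\frac14\sum X_\varepsilon^2$ to both sides. By Lemma \ref{sphere}(2), this gives $R'+kR''=0$ at $q(V)$.

A complex matrix $V$ is also quaternionic. At such points the equation holds for both $k=1$ and $k=2$. Hence $R'$ and $R''$ vanish on the cone over $\Q^2$.

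This cone consists of Gram matrices of five null vectors in a Lorentz space of dimension four. It has dimension $5\cdot3-6=9$, and it lies in the hypersurface $\det(q_{ij})_{1\leq i,j\leq5}=0$ of $\R^{10}$. It remains to see that this quintic is irreducible over $\C$, for then it divides the quartics $R',R''$, which must be zero.

Each irreducible factor is a weight vector for the torus action $q_{ij}\mapsto t_it_jq_{ij}$. A linear factor would be a single variable $q_{ij}$. This is impossible, because some $5$-cycle avoids the edge $ij$. So there are at most two factors, and the alternating group fixes each up to a scalar. The weight of a factor is then $(s,\ldots,s)$, and its degree is $5s/2$. This forces degree five.
\end{proof}

\begin{proposition}\label{plane}
For $k\geq5/2$ and $q\in\Q$, the function $\E(q;\cdot)^{-k}$ is completely monotone. Integration of $q'$ with respect to $\nu_{\E(q;\cdot)}$ defines an admissible operator $\mathsf K:\A_2\to\A_2$. For $k>5/2$ the support of this measure is
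\begin{equation}\label{suppK}
\bigl\{\bigl((\chi_{ij}|W)\bigr)_{i<j}:\ W\in H_3(\HH),\ W\geq0,\ \tr W=1\bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\Q=\Q^3$ and $\V^3\subset H_2(\HH)$, we have $q=q(V)$ with a quaternionic $V$ whose null vectors lie in $\V^3$. Put $Z=\sum D_{ij}\chi_{ij}$.

\emph{Step 1: positivity.} Choose $a$ with $\phi_a\neq0$, and take a unit vector in its range as the first basis vector of $V^\perp$. Write
\[ Z=\begin{pmatrix}\alpha&b^*\\b&M\end{pmatrix},\qquad b\in\HH^2. \]
The four operators $\chi_{aj}$ annihilate this vector. So $b$ depends linearly on only six of the $D_{ij}$, and it vanishes at $D=\one$. It therefore ranges in a real subspace $B\subset\HH^2$ of dimension $m\leq5$.

With the Riesz measure of $H_2(\HH)$,
\[ (\det Z)^{-k}=\alpha^{-k}\det(M-bb^*/\alpha)^{-k}=\int_{S>0}e^{-(M|S)}\,\alpha^{-k}e^{b^*Sb/\alpha}\,dR_k(S). \]
Let $d_Sv$ be Lebesgue measure on $B$ for the scalar product $\mathrm{Re}(v^*Sv')$. Since $2k\geq m$,
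\[ \alpha^{-k}e^{b^*Sb/\alpha}=\pi^{-m/2}\int_B\int_0^\infty e^{-\alpha(v^*Sv+r)-2\,\mathrm{Re}(v^*Sb)}\,\frac{r^{k-m/2-1}dr}{\Gamma(k-m/2)}\,d_Sv, \]
where the measure in $r$ is $\delta_0$ if $2k=m$. Thus $(\det Z)^{-k}$ is a positive mixture of the functions $e^{-(Z|W)}$ with
\[ W=\begin{pmatrix}v^*Sv+r&v^*S\\Sv&S\end{pmatrix}\geq0. \]
This proves complete monotonicity and shows that the measure is carried by \eqref{suppK}.

Every $W>0$ has the above form with some $v\in\HH^2$. Replacing $v$ by its $S$-orthogonal projection to $B$ and increasing $r$ accordingly does not change $(Z|W)$. This gives the full support when $k>5/2$.

\emph{Step 2: the set \eqref{suppK} lies in $\Q$.} For $W>0$ the quadratic form $\Phi\mapsto(\adj\Phi|W)$ on $H_3(\HH)$ is Lorentzian. Indeed, it is equivalent to the form for $W=I$, which is $\frac12((\tr\Phi)^2-\tr\Phi^2)$. The $\phi_i$ are isotropic and lie in the closed forward cone. Their sum $I$ has norm $\tr W=1$. So they form a configuration, with Gram matrix $(\chi_{ij}|W)$. Singular $W$ are covered by the compactness of $\Q$.

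\emph{Step 3: the range.} By \eqref{moments} it suffices to show that $\E(q;D)\in\A_2$ whenever $D_{ij}=\psi(x_i,x_j)$ with a symmetric polynomial $\psi$. Let $A=\diag(x)$. By \eqref{adj} and polarization, $Z$ is a linear combination of adjugates of operators $\Theta\phi(A)\Theta$, with polynomials $\phi$. Hence $\det Z$ is a polynomial in traces of words in $A$ and $VV^*$. Such a trace is a power sum or has the form
\[ \tr(L_{r_1}\cdots L_{r_n}),\qquad L_r=V^*A^rV=\sum_ix_i^r\ell_i. \]

Traceless elements of $H_2(\HH)$ satisfy the Clifford relations $LL'+L'L=(L|L')I$. The traceless parts of the $L_r$ lie in a four-dimensional subspace of this five-dimensional space, so some invertible element anticommutes with all of them. Their odd products therefore have trace zero. By the Clifford relations, the traces of their even products are polynomials in their scalar products. Finally, $\langle L_r,L_s\rangle=f_{rs}$ and $\tr L_r=f_{r0}$ belong to $\A_2$.

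Property (b) follows from Lemmas \ref{criterion} and \ref{quintic}.
\end{proof}

\section{Product formulas and hypergroups}

\subsection{Jack polynomials and hypergeometric functions}

For $s,t>0$ put
\[ \mathsf T_{s,t}=\mathsf I\,S_s\,\sigma\,S_t:\ \A_2\to\A_2. \]
Read from left to right, this chooses a random orthonormal basis of the marked plane and dilates along its two vectors. We define operators on the symmetric polynomials by
\begin{align}
M_y&=\mathsf H\,\mathsf T_{y_1,y_2}\,\mathsf O\,S_{y_3}&&\text{for }y=(y_1,y_2,y_3,1,\ldots,1),\ \ d\in\mathcal D_N,\label{M3}\\
M_y&=\mathsf H\,\mathsf T_{y_1,y_2}\,\mathsf K\,\mathsf T_{y_3,y_4}&&\text{for }y=(y_1,y_2,y_3,y_4,1),\ \ N=5,\ k\geq5/2.\label{M4}
\end{align}

\begin{theorem}\label{Jack}
In both cases, for each $x\in(0,\infty)^N$ there is a compactly supported probability measure $\pi_{x,y}$ on $(0,\infty)^N\cap C$ with $M_yf(x)=\int f\,d\pi_{x,y}$ for all $f\in\A_0$. For all partitions $\mu$,
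\[ \frac{P_\mu(x)P_\mu(y)}{P_\mu(\one)}=\int P_\mu\,d\pi_{x,y}. \]
\end{theorem}

\begin{proof}
Assume that $x$ is ordered, and let $c_-=\prod\min(1,y_i)$ and $c_+=\prod\max(1,y_i)$. Only the dilations change the spectrum. By property (a) of the factors, $M_yf(x)\geq0$ whenever $f\geq0$ on the compact set
\begin{equation}\label{box}
\{z\in C:\ c_-x_i\leq z_i\leq c_+x_i\ \text{ for all }i\}.
\end{equation}
As $M_y1=1$, the theorems of Stone--Weierstrass and Riesz give $\pi_{x,y}$, supported in \eqref{box}.

It follows that $0\leq M_ym_\mu\leq c_+^{|\mu|}m_\mu$ on the positive orthant. Evaluating along monomial curves, we see that the Newton polytope of $M_ym_\mu$ is contained in that of $m_\mu$. Thus $M_y$ is triangular with respect to dominance order. By property (b) it commutes with $\mathcal L$. Therefore $M_yP_\mu$ is a multiple of $P_\mu$, and it remains to show that $M_yf(\one)=f(y)$.

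We follow the factors from left to right, starting with $A=I$. The first dilation creates the eigenvalue $y_1$, with $\ell_1=E_{11}$. After the exchange we have $\ell_1=E_{22}$, so the new vector $u$ lies in the remaining $N-1$ coordinates, where $A$ is the identity. The second dilation thus leads to
\[ x=(y_1,y_2,1,\ldots,1),\qquad q_{12}=1. \]

In case \eqref{M3} we now have $g=D_3\cdots D_N$. So $\xi_1=\xi_2=0$, and the last dilation replaces one of the remaining entries $1$ by $y_3$.

In case \eqref{M4} we have $\phi_1=\phi_2=0$. So $q'_{ij}=0$ whenever $i\leq2$, which means $\ell_1'=\ell_2'=0$. The operator $\mathsf T_{y_3,y_4}$ then acts on the last three coordinates only, and it produces $(y_3,y_4,1)$ as before.
\end{proof}

\begin{proof}[Proof of \eqref{prodF} in Theorems \ref{main1} and \ref{main2}]
By homogeneity and symmetry, Theorem \ref{Jack} extends to all $y\in(0,\infty)^N$ with $N-3$ equal coordinates, and for $N=5$, $k\geq5/2$ to all $y$. Let $\delta_x\circ\delta_y$ be the image of $\pi_{e^x,e^y}$ under the logarithm.

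Write $\lambda=\rho+\sum_{j=1}^Ns_j\varpi_j$, where $\varpi_j$ has $j$ entries $1$ followed by zeros. By \eqref{HO}, the difference of the two sides of \eqref{prodF} is an entire function of $s$ which vanishes on $\N_0^N$. After multiplication by $e^{-R\sum s_j}$ with large $R$, it is bounded for $\mathrm{Re}\,s_j\geq0$. By Carlson's theorem \cite[p.~186]{T}, an entire function which is bounded on the closed right half-plane and vanishes on $\N_0$ is zero. We apply this to each variable in turn.
\end{proof}

\subsection{Bessel functions}

Now allow $x\in\R^N$, and let
\[ (S_t^+F)(A,u,G)=F(A+t\,uu^T,u,G),\qquad t\in\R. \]
Define $M_y^+$ by \eqref{M3} or \eqref{M4} with $S^+$ in place of $S$. The trailing entries of $y$ are now $0$.

\begin{proof}[Proof of \eqref{prodJ} in Theorems \ref{main1} and \ref{main2}]
Adding a multiple of $\one$ to $y$ multiplies $J_k(y,\lambda)$ by an exponential and translates the measure. We may therefore assume that $M_y^+$ is defined. As before, $M_y^+f(x)=\int f\,d(\delta_x*\delta_y)$ for a compactly supported probability measure.

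If $h^2=I+\epsilon t\,uu^T$, then
\[ \epsilon^{-1}\bigl(h(I+\epsilon A)h-I\bigr)=hAh+t\,uu^T\longrightarrow A+t\,uu^T\qquad(\epsilon\to0). \]
The other factors of $M_y$ do not act on $x$. Consider the images of $\pi_{\one+\epsilon x,\one+\epsilon y}$ under $z\mapsto(z-\one)/\epsilon$. Their moments converge to those of $\delta_x*\delta_y$, and by \eqref{box} their supports are uniformly bounded. So they converge weakly. Now apply \eqref{prodF} to $\log(\one+\epsilon x)$, $\log(\one+\epsilon y)$ and $\lambda/\epsilon$, and use \eqref{contraction}.
\end{proof}

\subsection{The hypergroups of type $A_4$}

Let $N=5$ and $k>5/2$. To complete the proof of Theorem \ref{main1}, we verify the axioms of Jewett \cite{Je}, as listed in \cite[Section 2.3]{R2}.

\begin{proof}
The moments of $\delta_x*\delta_y$ are polynomials in $(x,y)$, and the supports are locally bounded. So $*$ is weakly continuous and extends to bounded measures. The Dunkl transform is injective on bounded measures \cite{RV}. Hence \eqref{prodJ} implies commutativity, associativity and neutrality of $0$. It also gives compatibility with the involution, since $J_k(\overline x,\lambda)=J_k(x,-\lambda)$.

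We next show that $\supp(\delta_x*\delta_y)$ is continuous in $(x,y)$. Identify two states if the relevant algebra does not separate them. By the Stone--Weierstrass theorem, each factor of $M^+_y$ becomes a weakly continuous Markov kernel on the resulting locally compact spaces. The factors $S_t^+$ and $\sigma$ are continuous maps, jointly with $t$. The support of $\mathsf H$ is all of $\Q$. That of $\mathsf I$ is
\[ \bigl\{\bigl((\ell_i|n)\bigr)_i:\ n\in\V^3,\ n\geq0,\ \tr n=1\bigr\}, \]
and that of $\mathsf K$ is \eqref{suppK}. As the $\ell_i$ and $\chi_{ij}$ range over compact sets, all these supports have closed graph.

It follows that $\supp(\delta_x*\delta_y)$ is the set of spectra which can be reached from $x$ by successive steps inside these supports, and that it has closed graph. Together with local boundedness, this gives upper semicontinuity. Lower semicontinuity follows from weak continuity.

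If $y=\overline x$, label the coordinates so that $x_i=-y_i$. The choices $q_{12}=1$, $\xi_1=1$, and afterwards $q'_{34}=1$, $\xi_3=1$, lie in the supports. They add $y_i-y_5$ to $x_i$ for $i\leq4$. After translation by $y_5\one$ we reach $0$. Conversely, \eqref{prodJ} and \eqref{gauss} give
\[ \int e^{-s|z|^2/2}\,d(\delta_x*\delta_y)(z)\leq\max_{w\in S_5}e^{-s|x+wy|^2/2}\qquad(s>0). \]
If $y\neq\overline x$, the right side decays exponentially as $s\to\infty$, and so $0\notin\supp(\delta_x*\delta_y)$.
\end{proof}

\begin{remark}
The construction remembers at most two directions at a time. For generic $y$ and $N\geq6$ it would have to remember three, and Hermitian $3\times3$ matrices exist only for $d=1,2,4,8$. We do not know a substitute for them.
\end{remark}

\end{document}
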